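\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[hidelinks]{hyperref}
\usepackage{amsmath,amsfonts,amsthm,amssymb,enumerate}

\newcommand{\Hil}{\mathcal{H}}
\newcommand{\Kil}{\mathcal{K}}
\newcommand{\Lil}{\mathcal{L}}
\newcommand{\Tar}{\mathcal{T}}
\newcommand{\Wav}{\mathcal{W}}
\newcommand{\Xil}{\mathcal{X}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Fock}{\mathcal{F}}
\newcommand{\Sop}{\mathbf{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Win}{W^{\mathrm{in}}}
\newcommand{\Wout}{W^{\mathrm{out}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
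\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Analyticity and Crossing for Massless Scattering in Two Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine which functions arise as scattering amplitudes of massless waves in two-dimensional wedge-local quantum field theory. All amplitudes between collinear multi-particle states are shown to be bounded analytic in the upper half-plane and crossing symmetric, as postulated in the multi-particle flux tube bootstrap. Asymptotic completeness is not needed, and the target may be a massive particle. Conversely, every contraction-valued function with these properties and PCT symmetry occurs in a wedge-local theory. A finite matrix $S$ of massless amplitudes occurs in an asymptotically complete theory if and only if $1-S^*S$ has a bounded analytic factorization.
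\end{abstract}

\section{Introduction}

The S-matrix bootstrap constrains scattering amplitudes by unitarity, analyticity and crossing symmetry. The last two are regarded as consequences of causality, but they are hard to derive. The classical proof of crossing \cite{BEG65} concerns two-particle amplitudes, needs a mass gap, and gives a smaller domain of analyticity than is usually assumed. For massless particles in two spacetime dimensions one postulates that amplitudes are bounded and analytic on the whole upper half of the $s$-plane. This postulate underlies the S-matrix description of massless renormalization group flows \cite{Zam91,ZZ92} and the bootstrap of confining flux tubes \cite{EGHPV19}.

Guerrieri, Homrich and Vieira \cite{GHV24} extended the postulate to processes with arbitrarily many particles. They combine collinear massless particles into \emph{jets}, with a fixed wave function for the momentum fractions, and treat the amplitudes of jets as analytic and crossing symmetric functions of the total energy. Their supporting arguments are perturbative. This leaves two questions, which to our knowledge are open. Do these postulates follow from the principles of quantum field theory? And are they complete, or does causality impose further conditions on the same amplitudes?

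Both questions can be made precise in Buchholz' collision theory of waves \cite{Buc75}. Dybalski and Tanimoto \cite{DT11} adapted this theory to Borchers triples, that is, to theories whose observables need only be localized in wedges. This class contains the usual local theories, as well as deformations with an S-matrix $e^{i\ell^2s}$ \cite{DT11,Tan12}, the factor which dominates flux tube scattering at low energy. Many examples have been constructed \cite{Tan12,BT13,BT15}, and Tanimoto \cite{Tan12} has asked how large the class of possible S-matrices is.

In this article we answer the two questions for Borchers triples. A function occurs as a block of the S-matrix of waves if and only if it satisfies the unitarity inequality, PCT symmetry, analyticity and crossing (Theorem \ref{thm:main}). The same holds for the transmission of waves through a stable particle of any mass, so these amplitudes have neither poles nor anomalous thresholds. For necessity, we fix the state of the target and show that the resulting operator on the waves preserves a standard subspace. The representation theory of standard pairs turns this invariance into analyticity. For sufficiency we use a twisted Fock space on which the Yang--Baxter equation holds automatically. Remark \ref{rem:comparison} compares the theorem with earlier work.

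We then impose asymptotic completeness, so that all missing probability has to be carried by waves. This gives exactly one more condition on a finite block $S$: the defect $1-S^*S$ must be of the form $G^*G$ with $G$ bounded analytic (Theorem \ref{thm:complete}). The proof is a version of Darlington synthesis which respects crossing. It follows that completeness does not improve any bound on finitely many jets that is stable under uniform limits (Corollary \ref{cor:dense}). We also show that the production of jets can have no threshold, which bears on a question raised in \cite{GHV24} (Corollary \ref{cor:threshold}).

Section \ref{sec:prereq} collects the background and defines the scattering function. Section \ref{sec:main} contains the proof of Theorem \ref{thm:main}, and Section \ref{sec:complete} treats asymptotic completeness and some examples. Two technical statements are proved in the appendices.

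The necessity results apply in particular to strictly local theories. The theories we construct, on the other hand, are only shown to be wedge-local, and we do not decide which amplitudes admit observables in bounded regions. Their waves have no exchange symmetry in general, although for a single elastic amplitude they can be taken to be ordinary bosons (Proposition \ref{prop:scalar}). Finally, analyticity always refers to the total energy, and not to the momentum fractions inside a jet.

\section{Standard pairs, Borchers triples and their waves}
\label{sec:prereq}

Hilbert spaces are separable and inner products are linear on the right. A \emph{multiplicity space} is a Hilbert space with an antiunitary involution $b\mapsto\bar b$, whose fixed vectors are called real.

We write $H^\infty$ for the bounded analytic functions on $\C_+=\{\im z>0\}$, identified with their boundary values, and we set
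\[ g^\#(z):=\overline{g(-\bar z)},\qquad d\lambda(\nu):=\frac{d\nu}{\pi(1+\nu^2)} . \]
A function is \emph{symmetric} if $g^\#=g$. We use the following facts from \cite[Ch.~II]{Gar81}. If $0\neq g\in H^\infty$, then $\log|g|\in L^1(\lambda)$. Every bounded $w\geq0$ with $\log w\in L^1(\lambda)$ is the modulus of an outer function. A quotient of an $H^1$ or $H^\infty$ function by an outer function lies in $H^\infty$ as soon as its boundary values are bounded (Smirnov's theorem).

\subsection{Standard pairs}

A closed real subspace $H$ of a Hilbert space is \emph{standard} if $H\cap iH=\{0\}$ and $H+iH$ is dense. Its modular objects are defined by the polar decomposition $J\Delta^{1/2}$ of the map $h+ik\mapsto h-ik$, $h,k\in H$. Its symplectic complement
\[ H'=\{\psi\mid \langle\psi,h\rangle\in\R\text{ for all }h\in H\} \]
is standard, with modular objects $J$ and $\Delta^{-1}$. One has $H'=JH$ and $H''=H$.

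\begin{example}
For a multiplicity space $\Kil$, let $H_\Kil\subset L^2(\R_+,dp/p;\Kil)$ be the standard subspace with
\[ (\Delta^{it}\psi)(p)=\psi(e^{-2\pi t}p),\qquad (J\psi)(p)=\overline{\psi(p)} . \]
By the Paley--Wiener theorem, $\psi\in H_\Kil$ if and only if $\theta\mapsto\psi(e^\theta)$ extends to a function in the Hardy space $H^2$ of the strip $0<\im\theta<\pi$ whose upper boundary value is $\overline{\psi(e^\theta)}$. In particular, $H_\Kil$ is invariant under multiplication by symmetric functions in $H^\infty$, such as $e^{ivp}$ for $v\geq0$.
\end{example}

By the Stone--von Neumann theorem this example is universal.

\begin{theorem}[{\cite{LW11}, \cite[Sec.~2.3]{Koo25}}]
\label{thm:normal}
Let $H$ be standard, and let $P$ be positive, self-adjoint and injective, with $e^{ivP}H\subset H$ for $v\geq0$. Then there are a multiplicity space $\Kil$ and a unitary which takes $H$ to $H_\Kil$ and $P$ to multiplication by $p$.
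\end{theorem}

Longo and Witten \cite{LW11} described the unitary multipliers preserving $H_\Kil$. We need the same description for bounded multipliers.

\begin{lemma}
\label{lem:multiplier}
Let $G:\R_+\to B(\Kil)$ be bounded and weakly measurable. Then $GH_\Kil\subset H_\Kil$ if and only if, for all real $b,b'\in\Kil$, the function $\langle b',G(\cdot)b\rangle$ is the restriction of a symmetric function in $H^\infty$.
\end{lemma}
\begin{proof}
A vector lies in $H_\Kil$ if and only if its components in a real orthonormal basis lie in $H_\C$. It therefore suffices to treat a scalar function $g$, and only the `only if' part needs proof.

Extend $g$ to $\R$ by $g(-p)=\overline{g(p)}$, and let $\psi(p)=ip/(p+i)^2$. Then $e^{ivp}\psi\in H_\C$ for $v\geq0$, and $\bar\psi\in H_\C'$. With $k(p)=\psi(p)^2/p$, the number
\[ \langle\bar\psi,ge^{ivp}\psi\rangle=\int_0^\infty g(p)k(p)e^{ivp}\,dp \]
is therefore real. Since $k(-p)=-\overline{k(p)}$, this says that $\int_\R gke^{ivp}\,dp=0$ for all $v\geq0$. Hence $gk\in H^1(\C_+)$. The function $k(p)=-p/(p+i)^4$ is outer, so $g\in H^\infty$.
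\end{proof}

\subsection{Borchers triples}

We use the light-cone coordinates $v=(x^0+x^1)/2$, $u=(x^0-x^1)/2$ and the momenta $P=P^0-P^1$, $Q=P^0+P^1$. The squared mass is $PQ$.

\begin{definition}
A \textbf{Borchers triple} $(\Mcal,U,\Omega)$ on $\Hil$ consists of a von Neumann algebra $\Mcal$, a cyclic and separating unit vector $\Omega$, and a representation $U(v,u)=e^{i(vP+uQ)}$ of $\R^2$, such that $P,Q\geq0$, $\ker P\cap\ker Q=\C\Omega$, and
\[ U(v,u)\Mcal U(v,u)^*\subset\Mcal\quad\text{for } v\geq0\geq u . \]
\end{definition}

The algebra of the right wedge in the vacuum representation of a local theory is an example. Let $\Delta,J$ be the modular objects of $H=\overline{\Mcal_{sa}\Omega}$. Borchers' theorem \cite{Bor92} states that
\begin{equation}
\label{eq:Borchers}
\Delta^{it}P\Delta^{-it}=e^{-2\pi t}P,\quad \Delta^{it}Q\Delta^{-it}=e^{2\pi t}Q,\quad JPJ=P,\quad JQJ=Q .
\end{equation}
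We use $\Delta^{it}$ as the boosts and $J$ as the PCT operator. In theories generated by Wightman fields these are the usual ones \cite{BW75}.

Fix $m\geq0$. The \emph{waves} $\Wav$ and the \emph{targets} $\Tar$ are the spectral subspaces
\[ \Wav:\ \{Q=0,\ P>0\},\qquad \Tar:\ \{PQ=m^2,\ Q>0\}. \]
So $\Wav$ consists of the left-moving massless excitations. The space $\Tar$ consists of the right-moving ones if $m=0$, and of the particles of mass $m$ otherwise. No spectral gap is assumed. By \eqref{eq:Borchers} both spaces reduce $\Delta$ and $J$, and hence $H$. We apply Theorem \ref{thm:normal} to $(H\cap\Wav,P)$ and to $(H'\cap\Tar,Q)$, and obtain multiplicity spaces $\Kil$ and $\Lil$ with
\begin{equation}
\label{eq:normal}
\begin{aligned}
\Wav&=L^2(\R_+,dp/p;\Kil), & P&=p, & H\cap\Wav&=H_\Kil,\\
\Tar&=L^2(\R_+,dq/q;\Lil), & Q&=q, & H\cap\Tar&=H_\Lil' .
\end{aligned}
\end{equation}

\begin{example}
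\label{ex:jets}
Suppose that $\ker Q$ is the Fock space of a massless boson, with second quantized $P$, $\Delta$ and $J$. Write the momenta of $n$ particles as $p_j=\alpha_jp$, where $\sum_j\alpha_j=1$. Boosts act only on $p$. So $\Kil$ is the direct sum over $n\geq1$ of the spaces of symmetric wave functions of $(\alpha_1,\dots,\alpha_n)$. Its vectors are the jets of \cite{GHV24}.
\end{example}

\subsection{The scattering function}

Let $\Ncal$ be the algebra of all $y\in\Mcal$ that commute with every $e^{iuQ}$. Then $J\Ncal J$ is the corresponding subalgebra of $\Mcal'$. Part a) of the next lemma identifies $\Ncal$ with the incoming left-moving fields of \cite{Buc75,DT11}, and $J\Ncal J$ with the outgoing ones.

\begin{lemma}
\label{lem:asymptotic}
\begin{enumerate}[a)]
\item For $x\in\Mcal$, the averages $x_R=\frac1R\int_0^Re^{-iuQ}xe^{iuQ}\,du$ converge strongly to an element of $\Ncal$ as $R\to\infty$. Moreover, $\overline{\Ncal_{sa}\Omega}=H\cap\ker Q$.
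\item For $y\in\Ncal$ and $\xi,\xi'\in\Tar$ we have $\langle\xi',y\xi\rangle=\langle\Omega,y\Omega\rangle\langle\xi',\xi\rangle$.
\end{enumerate}
\end{lemma}
\begin{proof}
A bounded net in $\Mcal$ that converges on $\Omega$ converges strongly, because $\Omega$ is cyclic for $\Mcal'$. In a) we have $x_R\in\Mcal$, and $x_R\Omega$ converges to the projection of $x\Omega$ onto $\ker Q$. The limit of $x_R$ commutes with $e^{iuQ}$, since $\|[x_R,e^{iuQ}]\|\leq2|u|\|x\|/R$. It is self-adjoint if $x$ is, and the projection of $H$ onto $\ker Q$ is $H\cap\ker Q$. This proves a).

For b), the compression of $y$ to $\Tar$ commutes with $Q|_\Tar$, and hence with $P|_\Tar=m^2(Q|_\Tar)^{-1}$. So it is also the compression of $\frac1R\int_0^Re^{ivP}ye^{-ivP}\,dv\in\Mcal$. Applied to $\Omega$, these operators converge to the projection of $y\Omega\in\ker Q$ onto $\ker P$, which is $\langle\Omega,y\Omega\rangle\Omega$. They therefore converge strongly to $\langle\Omega,y\Omega\rangle1$.
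\end{proof}

By the lemma there are isometries $\Win,\Wout:\Tar\otimes\ker Q\to\Hil$ with
\[ \Win(\xi\otimes y\Omega)=y\xi,\qquad \Wout(\xi\otimes y'\Omega)=y'\xi\qquad(y\in\Ncal,\ y'\in J\Ncal J). \]
For $m=0$ these give the collision states of \cite{Buc75,DT11}. For $m>0$ they follow the usual construction of Compton scattering states \cite{AD17}. The S-matrix is the contraction
\[ \Sop:=(\Wout)^*\Win . \]
Both $\Sop$ and $\Sop^*$ fix $\Tar\otimes\Omega$ pointwise, so $\Sop$ restricts to $\Tar\otimes\Wav$.

The algebra $\Ncal$ is mapped into itself by the modular group and by translations into the wedge, and the latter generate $\R^2$. Hence $\Win$ intertwines $U\otimes U$ with $U$, and $\Delta^{it}\otimes\Delta^{it}$ with $\Delta^{it}$. So does $\Wout$, because $J\Win=\Wout(J\otimes J)$. It follows that $\Sop$ commutes with the total momenta $q$ and $p+m^2/q$, and with the boosts $(q,p)\mapsto(e^{2\pi t}q,e^{-2\pi t}p)$. It is thus a multiplication operator,
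\begin{equation}
\label{eq:fibre}
(\Sop\Psi)(q,p)=S(qp)\Psi(q,p),\qquad S:\R_+\to B(\Lil\otimes\Kil).
\end{equation}
We call $S$ the \textbf{scattering function} of the triple. Its argument is $\nu=qp=s-m^2$. We also record that
\begin{equation}
\label{eq:PCT}
(J\otimes J)\Sop(J\otimes J)=\Sop^* .
\end{equation}

For $m=0$, the triple is called \textbf{asymptotically complete} if $\Ncal\ker P$ spans a dense subspace. In that case $\Win$ and $\Wout$ both have range $(\ker Q)^\perp$, so $S(\nu)$ is unitary almost everywhere.

\subsection{Twisted Fock spaces}

Let $T$ be a self-adjoint contraction on $\Hil_1\otimes\Hil_1$, and let $T_i$ denote its action on the factors $i,i+1$ of $\Hil_1^{\otimes n}$. Assume the braid relation $T_1T_2T_1=T_2T_1T_2$. For a permutation $\pi$, the product $T_\pi=T_{i_1}\cdots T_{i_k}$ along a reduced word then depends only on $\pi$. Bo\.zejko and Speicher \cite{BS94} proved that
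\[ \Pi_n:=\sum_{\pi\in\mathfrak S_n}T_\pi\geq0 . \]
The twisted Fock space $\Fock_T$ is the Hausdorff completion of $\bigoplus_{n\geq0}\Hil_1^{\otimes n}$ for the forms $\langle\cdot,\Pi_n\cdot\rangle$. It contains $\Hil_1$ and a vacuum $\Omega$. On vectors of finite particle number we define
\[ l^*(h)\Psi=h\otimes\Psi,\qquad r^*(k)\Psi=\Psi\otimes k, \]
their adjoints $l(h)$, $r(k)$, and the fields $\phi(h)=l^*(h)+l(h)$, $\tilde\phi(k)=r^*(k)+r(k)$.

\begin{proposition}
\label{prop:fock}
Let $H_1\subset\Hil_1$ be standard, and suppose that
\begin{equation}
\label{eq:twist}
\langle h\otimes\xi,T(\xi\otimes k)\rangle\in\R\quad\text{for all }h\in H_1,\ k\in H_1',\ \xi\in\Hil_1 .
\end{equation}
Then the fields are essentially self-adjoint, $\Omega$ is cyclic and separating for
\[ \Mcal=\{e^{i\phi(h)}\mid h\in H_1\}'', \]
and $e^{i\tilde\phi(k)}\in\Mcal'$ for $k\in H_1'$. The modular objects of $(\Mcal,\Omega)$ restrict on $\Hil_1$ to those of $H_1$.
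\end{proposition}

This is a form of a theorem of Correa da Silva and Lechner \cite{CL23}, who use an analytic crossing condition in place of \eqref{eq:twist}. We prove it in Appendix \ref{app:fock}.

\section{Analytic characterization of scattering functions}
\label{sec:main}

We first formulate the postulates of the bootstrap. For $S:\R_+\to B(\Lil\otimes\Kil)$ we write
\[ S^{a'b'}_{ab}(\nu):=\langle a'\otimes b',S(\nu)\,a\otimes b\rangle\qquad(a,a'\in\Lil,\ b,b'\in\Kil). \]

\begin{definition}
A weakly measurable function $S$ is \textbf{admissible} if the following hold for all $a,a',b,b'$.
\begin{enumerate}
\item[(U)] Unitarity inequality: $\|S(\nu)\|\leq1$ almost everywhere.
\item[(T)] PCT symmetry: $S^{a'b'}_{ab}=S^{\bar a\bar b}_{\bar a'\bar b'}$.
\item[(A)] Analyticity: $S^{a'b'}_{ab}$ is the restriction to $\R_+$ of a function in $H^\infty$, which we denote by the same symbol.
\item[(C)] Crossing: $(S^{a'b'}_{ab})^\#=S^{a\bar b'}_{a'\bar b}$.
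\end{enumerate}
We call $S$ a \textbf{corner} of $\hat S:\R_+\to B(\hat\Lil\otimes\hat\Kil)$ if it is the compression of $\hat S$ for inclusions $\Lil\subset\hat\Lil$, $\Kil\subset\hat\Kil$ that respect the involutions. We say that $S$ \textbf{occurs} in a Borchers triple if it is a corner of its scattering function.
\end{definition}

Corners of admissible functions are admissible. Combining (C) with (T) gives crossing in the other pair of indices,
\begin{equation}
\label{eq:cross2}
(S^{a'b'}_{ab})^\#=S^{\bar a'b}_{\bar ab'} .
\end{equation}
Conditions (U) and (C) bound the amplitudes on the two halves of the real line, so that
\begin{equation}
\label{eq:bound}
|S^{a'b'}_{ab}(z)|\leq\|a\|\|a'\|\|b\|\|b'\|\qquad(z\in\C_+).
\end{equation}
For this reason, given (U), it is enough to verify the other conditions on real orthonormal bases.

\begin{theorem}
\label{thm:main}
Let $m\geq0$, and let $\Lil,\Kil$ be multiplicity spaces. A function $S:\R_+\to B(\Lil\otimes\Kil)$ occurs in a Borchers triple, with targets of mass $m$, if and only if it is admissible.
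\end{theorem}

\begin{remark}
\label{rem:comparison}
In the setting of Example \ref{ex:jets}, with $m=0$, conditions (A) and (C) are the postulates of \cite{GHV24}, for jets of any number of particles.

The closest rigorous results are those of Tanimoto and of Bischoff and Tanimoto. They describe asymptotically complete triples by two chiral algebras and a unitary satisfying a commutation condition \cite[Sec.~3]{Tan12}, \cite[Sec.~2.3]{BT15}. In the complete massless case, our necessity proof amounts to taking matrix elements of that condition. The block with one boson on each side is studied in \cite[Sec.~5.2]{BT13}. In \cite{BT15}, triples are constructed from unitary scattering matrices subject to Yang--Baxter equations, and locality is translated into analyticity and crossing of these matrices. Non-unitary twists appear in \cite{CL23}, where crossing is derived within the class of twisted Araki--Woods algebras.

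In Theorem \ref{thm:main}, necessity holds for every Borchers triple, without completeness, factorization or a Fock structure, and includes massive targets. Sufficiency requires neither unitarity, nor finite multiplicity, nor a Yang--Baxter equation.
\end{remark}

The two implications are proved in Theorems \ref{thm:necessary} and \ref{thm:sufficient}. Both use the \emph{slices} $S_a(\nu)\in B(\Kil)$ and $S^b(\nu)\in B(\Lil)$, defined by
\[ \langle b',S_a(\nu)b\rangle=S^{ab'}_{ab}(\nu),\qquad\langle a',S^b(\nu)a\rangle=S^{a'b}_{ab}(\nu). \]
The idea for necessity is that an incoming wave in the right wedge commutes with an outgoing wave in the left wedge, whatever the state of the target. This says exactly that the slices preserve $H_\Kil$.

\begin{theorem}
\label{thm:necessary}
The scattering function of a Borchers triple is admissible, for every $m\geq0$.
\end{theorem}
\begin{proof}
Condition (U) holds because $\Sop$ is a contraction, and (T) is \eqref{eq:PCT}.

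Let $\xi\in\Tar$, and let $y\in\Ncal$ and $y'\in J\Ncal J$ be self-adjoint. They commute, so
\[ \langle\xi\otimes y'\Omega,\Sop(\xi\otimes y\Omega)\rangle=\langle y'\xi,y\xi\rangle=\langle\xi,y'y\xi\rangle\in\R . \]
By Lemma \ref{lem:asymptotic} a), it follows that $\langle\xi\otimes\eta',\Sop(\xi\otimes\eta)\rangle$ is real for all $\eta\in H_\Kil$ and $\eta'\in H_\Kil'$. Take $\xi(q)=\chi(q)a$, with $a\in\Lil$ and a scalar function $\chi$. By \eqref{eq:fibre} this number equals $\int|\chi(q)|^2I(q)\,dq/q$, where
\[ I(q)=\int_0^\infty\langle\eta'(p),S_a(qp)\eta(p)\rangle\frac{dp}p=\int_0^\infty\langle\eta'(p/q),S_a(p)\eta(p/q)\rangle\frac{dp}p . \]
The second expression shows that $I$ is continuous. As $\chi$ is arbitrary, $I(1)$ is real. Hence
\[ S_aH_\Kil\subset H_\Kil''=H_\Kil\qquad\text{for all }a\in\Lil . \]
By Lemma \ref{lem:multiplier}, $S^{ab'}_{ab}$ extends to a symmetric function in $H^\infty$ when $b,b'$ are real. Splitting general $b,b'$ into real and imaginary parts gives (A) and (C) for $a'=a$. Polarization then gives (A) in general. It also gives (C), because both sides of (C) are antilinear in $a$ and linear in $a'$.
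\end{proof}

For the converse, we let $S$ govern the exchange of a wave with a target. Among any three particles two are of the same kind. If the twist vanishes on such pairs, the braid relation imposes no condition on $S$.

\begin{theorem}
\label{thm:sufficient}
Let $m\geq0$ and let $S$ be admissible. Then $S$ occurs in a Borchers triple with the following properties.
\begin{enumerate}[a)]
\item If $m=0$ and $S(\nu)$ is unitary almost everywhere, the triple is asymptotically complete.
\item Suppose that $m=0$, $\Lil=\C$, $\Kil=L^2(X,\mu)$ with complex conjugation, and that $S(\nu)$ is multiplication by $\varphi(\cdot,\nu)$ for a measurable function $\varphi$. Then $\ker P$ and $\ker Q$ are Bose Fock spaces.
\end{enumerate}
\end{theorem}
\begin{proof}
\emph{The twist.} Let $\Tar_1=L^2(\R_+,dq/q;\Lil)$ and $\Wav_1=L^2(\R_+,dp/p;\Kil)$, and define $\Sop$ on $\Tar_1\otimes\Wav_1$ by \eqref{eq:fibre}. We set
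\[ \Hil_1=\Tar_1\oplus\Wav_1,\qquad H_1=H_\Lil'\oplus H_\Kil,\qquad U_1(v,u)=e^{i(vm^2/q+uq)}\oplus e^{ivp}. \]
For $v\geq0\geq u$, the functions $e^{ivp}$ and $e^{-i(vm^2/q+uq)}$ are symmetric elements of $H^\infty$. The first preserves $H_\Kil$. The second preserves $H_\Lil$, so its inverse preserves $H_\Lil'$. Thus $U_1(v,u)H_1\subset H_1$.

Let $F$ be the flip. Put $\epsilon=1$ in case b), and $\epsilon=0$ otherwise. Define
\[ T=\begin{cases}\Sop F&\text{on }\Wav_1\otimes\Tar_1,\\ F\Sop^*&\text{on }\Tar_1\otimes\Wav_1,\\ \epsilon F&\text{on }\Tar_1\otimes\Tar_1\text{ and }\Wav_1\otimes\Wav_1 .\end{cases} \]
This is a self-adjoint contraction commuting with $U_1\otimes U_1$. Each side of the braid relation exchanges every pair among the three factors once. If $\epsilon=0$, both sides therefore vanish. In case b), $\Hil_1$ is a scalar $L^2$ space and $T$ is the flip times a function of two variables. Both sides are then the reversal of the three factors times the same product of three functions.

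\emph{Locality.} For $h\in H_1$, $k\in H_1'$ and $\xi\in\Hil_1$, we indicate components by subscripts. Then
\begin{align*}
\langle h\otimes\xi,T(\xi\otimes k)\rangle={}&\int_0^\infty\big\langle S_{\xi_\Tar(q)}(q\,\cdot)h_\Wav,k_\Wav\big\rangle\frac{dq}q
+\int_0^\infty\big\langle h_\Tar,S^{\xi_\Wav(p)}(p\,\cdot)k_\Tar\big\rangle\frac{dp}p\\
&+\epsilon\|\xi_\Tar\|^2\langle h_\Tar,k_\Tar\rangle+\epsilon\|\xi_\Wav\|^2\langle h_\Wav,k_\Wav\rangle .
\end{align*}
By (C) and Lemma \ref{lem:multiplier}, every $S_a(q\,\cdot)$ preserves $H_\Kil$. By \eqref{eq:cross2}, every $S^b(p\,\cdot)$ preserves $H_\Lil$. Since $h_\Wav\in H_\Kil$, $k_\Wav\in H_\Kil'$, $h_\Tar\in H_\Lil'$ and $k_\Tar\in H_\Lil$, all four terms are real. So Proposition \ref{prop:fock} applies and yields $\Mcal$ and $\Omega$.

Let $U=\bigoplus_nU_1^{\otimes n}$. It satisfies $U\phi(h)U^*=\phi(U_1h)$, so translations into the wedge map $\Mcal$ into itself. The operator $\Pi_n^{1/2}$ identifies the $n$-particle space with an invariant subspace of $\Hil_1^{\otimes n}$. Hence $P,Q\geq0$, and $\Omega$ spans the invariant vectors. We have obtained a Borchers triple.

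\emph{The scattering function.} The subspaces $\Tar_1\subset\Tar$ and $\Wav_1\subset\Wav$ reduce $U$, $\Delta$ and $J$, and are already in the form \eqref{eq:normal}. Applying Theorem \ref{thm:normal} to their complements embeds $\Lil$ and $\Kil$ in the multiplicity spaces of the triple.

For $\eta\in H_\Kil$ and $\eta'\in H_\Kil'$, we have $e^{it\phi(\eta)}\in\Ncal$ and $e^{it\tilde\phi(\eta')}\in J\Ncal J$, because $Q$ vanishes on $\Wav_1$. Differentiating the definitions of $\Win$ and $\Wout$ at $t=0$ gives, for $\xi,\xi'\in\Tar_1$,
\[ \Win(\xi\otimes\eta)=\phi(\eta)\xi=\eta\otimes\xi,\qquad\Wout(\xi'\otimes\eta')=\tilde\phi(\eta')\xi'=\xi'\otimes\eta' . \]
The inner product of these vectors in $\Fock_T$ is
\[ \langle\xi'\otimes\eta',(1+T)(\eta\otimes\xi)\rangle=\langle\xi'\otimes\eta',\Sop(\xi\otimes\eta)\rangle . \]
By linearity and density, $S$ is a corner of the scattering function.

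\emph{Proof of a).} Call a tensor product of copies of $\Tar_1$ and $\Wav_1$ a word. If $\Sop$ is unitary, then $T^2=1$ on $\Wav_1\otimes\Tar_1$ and on $\Tar_1\otimes\Wav_1$. Splitting $\mathfrak S_n$ into cosets of the transposition $(i,i+1)$ gives $\Pi_n=\Pi'(1+T_i)$ for some operator $\Pi'$. So if $\Psi$ lies in a word whose letters $i$ and $i+1$ differ, then $\Pi_n(1-T_i)\Psi=0$. This means that $\Psi$ and $T_i\Psi$ define the same vector of $\Fock_T$, so the letters of a word can be reordered.

Let $\Hil^{\mathrm{in}}$ be the closed span of $\Ncal\ker P$. We show by induction on $j$ that it contains all words with $j$ letters $\Wav_1$. For $j=0$ they lie in $\ker P$, since $m=0$. A word with $j+1$ such letters can be reordered to begin with $\Wav_1$. It is then spanned by vectors
\[ \eta\otimes\Psi=\phi(\eta)\Psi-l(\eta)\Psi, \]
where $\eta\in H_\Kil$ and $\Psi$ has $j$ letters $\Wav_1$. The first term lies in $\Hil^{\mathrm{in}}$ because this space is invariant under $e^{it\phi(\eta)}$. The second has fewer letters $\Wav_1$ than $\Psi$. So $\Hil^{\mathrm{in}}=\Fock_T$.

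\emph{Proof of b).} The space $\ker Q$ is spanned by the words in $\Wav_1$ alone, and $\ker P$ by the words in $\Tar_1$ alone. On these, $\Pi_n$ is $n!$ times the symmetrizer.
\end{proof}

Together the two theorems prove Theorem \ref{thm:main}. The bound \eqref{eq:bound} might suggest that $S$ continues to a contraction-valued function on $\C_+$. Example \ref{ex:noncontractive} shows that this is false.

\section{Characterization in the asymptotically complete case and concrete examples}
\label{sec:complete}

From now on $m=0$. A bootstrap computation involves finitely many jets, and hence a finite corner $S$. The matrix $1-S^*S$ records the probability that goes into other channels. In an asymptotically complete theory these channels are again jets, whose amplitudes are analytic by Theorem \ref{thm:necessary}. It turns out that there is no other restriction.

\begin{theorem}
\label{thm:complete}
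Let $\Lil,\Kil$ be finite-dimensional and let $S$ be admissible. The following are equivalent.
\begin{enumerate}[a)]
\item $S$ occurs in an asymptotically complete Borchers triple.
\item $S$ is a corner of an admissible function that is unitary almost everywhere.
\item There is a finite matrix $G$ with entries in $H^\infty$ such that $1-S^*S=G^*G$ almost everywhere on $\R_+$.
\end{enumerate}
\end{theorem}

Embedding a contractive analytic function in a unitary one is the subject of Darlington synthesis \cite{DH73,Aro79}. The additional difficulty here is crossing. Every amplitude that we add forces a second one, which must not violate (U). We deal with this by letting each new channel consist of a maximally entangled pair of large dimension, whose crossed amplitude is small. We fill only part of the defect in one step and then iterate, in loose analogy with the completion of square complexes \cite{Wis07}.

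To verify c) we use the following consequence of the Wiener--Masani theorem, which is proved in Appendix \ref{app:factor}.

\begin{lemma}
\label{lem:factor}
Let $D:\R_+\to M_d(\C)$ be bounded and measurable. Suppose that $G_0$ is a finite matrix with entries in $H^\infty$ such that $G_0^*G_0\leq D$ and $\ker G_0\subset\ker D$ almost everywhere on $\R_+$. Then $D=G^*G$ almost everywhere on $\R_+$, for a finite matrix $G$ with entries in $H^\infty$.
\end{lemma}

\begin{lemma}
\label{lem:step}
Let $S$ be admissible, with $\Lil,\Kil$ finite-dimensional, and suppose that it satisfies c). Then $S$ is a corner of a function $S'$ with the same three properties, such that almost everywhere
\begin{equation}
\label{eq:gain}
\|x\|^2-\|S'x\|^2=\tfrac34\big(\|x\|^2-\|Sx\|^2\big)\qquad(x\in\Lil\otimes\Kil).
\end{equation}
\end{lemma}
\begin{proof}
In real orthonormal bases, (T) and (C) read
\[ S^{kl}_{ij}=S^{ij}_{kl},\qquad(S^{kl}_{ij})^\#=S^{il}_{kj} . \]
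Let $D=1-S^*S$. By c) we can choose $G=(G^\rho_{ij})$, with rows $\rho=1,\dots,r$ and entries in $H^\infty$, such that $G^*G=\frac14D$ on $\R_+$. Choose an integer $N\geq1$ with $N\geq4\sum_{ij}\|G^\rho_{ij}\|_\infty^2$ for all $\rho$.

Let $\Xil$ have a real orthonormal basis $e_\alpha$, where $\alpha=(\rho,n)$ and $1\leq n\leq N$. Put $\Lil'=\Lil\oplus\Xil$ and $\Kil'=\Kil\oplus\Xil$. We let $S'$ have the corner $S$ and the new entries
\[ S'^{\,\alpha\alpha}_{ij}=S'^{\,ij}_{\alpha\alpha}=N^{-1/2}G^\rho_{ij},\qquad
S'^{\,i\alpha}_{\alpha j}=S'^{\,\alpha j}_{i\alpha}=N^{-1/2}(G^\rho_{ij})^\#, \]
where $\alpha=(\rho,n)$. All other new entries are zero. Conditions (T), (A) and (C) hold by construction. To check (U) and c), we fix $\nu>0$ and split $\Lil'\otimes\Kil'$ into three reducing subspaces.

The first is $(\Xil\otimes\Kil)\oplus(\Lil\otimes\Xil)$. There $S'$ is a direct sum, over $\alpha$, of the matrices $N^{-1/2}((G^\rho_{ij})^\#)_{ij}$ and their transposes, up to the order of the summands. Its norm is at most $\frac12$ by the choice of $N$.

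Next consider the orthonormal vectors $\iota_\rho=N^{-1/2}\sum_ne_{\rho n}\otimes e_{\rho n}$. The second subspace is their orthogonal complement in $\Xil\otimes\Xil$, and there $S'$ vanishes.

The third is $(\Lil\otimes\Kil)\oplus\operatorname{span}\{\iota_\rho\}$, on which $S'$ is
\[ B=\begin{pmatrix}S&G^{\mathsf T}\\ G&0\end{pmatrix}. \]
Since $S^{\mathsf T}=S$, transposing $G^*G=\frac14D$ gives $G^{\mathsf T}(G^{\mathsf T})^*=\frac14D_*$, where $D_*=1-SS^*$. So $G^{\mathsf T}=\frac12D_*^{1/2}V$ for a contraction $V$. Let $\delta=\|D^{1/2}x\|$. From $D_*^{1/2}S=SD^{1/2}$ we get
\[ |\langle Sx,G^{\mathsf T}y\rangle|=\tfrac12|\langle SD^{1/2}x,Vy\rangle|\leq\tfrac12\delta\|y\| . \]
Consequently
\begin{align*}
\|x\|^2+\|y\|^2-\|B(x,y)\|^2
&=\delta^2+\|y\|^2-2\re\langle Sx,G^{\mathsf T}y\rangle-\|G^{\mathsf T}y\|^2-\|Gx\|^2\\
&\geq\tfrac34(\delta^2+\|y\|^2)-\delta\|y\|\ \geq\ \tfrac14(\delta^2+\|y\|^2).
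\end{align*}
For $y=0$ the first line gives \eqref{eq:gain}.

Let $G_0=G\oplus\frac12 1$, where the second summand acts on the orthogonal complement of $\Lil\otimes\Kil$. The three cases together show that $D':=1-S'^*S'\geq G_0^*G_0$. In particular (U) holds. A vector in $\ker G_0$ lies in $\ker D\subset\Lil\otimes\Kil$, and hence in $\ker D'$ by \eqref{eq:gain}. So $S'$ satisfies c) by Lemma \ref{lem:factor}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:complete}]
Theorem \ref{thm:necessary} shows that a) implies b), and Theorem \ref{thm:sufficient} a) gives the converse.

Assume b), with the unitary function $\hat S$. Extend real orthonormal bases of $\Lil,\Kil$ to such bases of $\hat\Lil,\hat\Kil$. Then
\[ 1-S^*S=\sum_\kappa g_\kappa^*g_\kappa, \]
where $g_\kappa$ runs through the rows of $\hat S|_{\Lil\otimes\Kil}$ that do not belong to $S$. Their entries lie in $H^\infty$, so every minor formed from them vanishes either identically or only on a null set. Let $G_0$ consist of a maximal family of these rows that is linearly independent almost everywhere (and let $G_0=0$ if all rows vanish). Every $g_\kappa$ lies almost everywhere in the span of this family. So Lemma \ref{lem:factor} applies and gives c).

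Assume c). Iterating Lemma \ref{lem:step} gives admissible functions $S=S_0,S_1,\dots$, each a corner of the next, on increasing spaces $\Lil_n,\Kil_n$. Let $\hat\Lil,\hat\Kil$ be the completions of their unions. For almost every $\nu$ there is a unique contraction $\hat S(\nu)$ with the compressions $S_n(\nu)$. The function $\hat S$ is admissible, because (T), (A) and (C) hold on real orthonormal bases. For $x\in\Lil_n\otimes\Kil_n$, equation \eqref{eq:gain} gives
\[ 0\leq\|x\|^2-\|\hat Sx\|^2\leq\|x\|^2-\|S_{n+k}x\|^2\leq(\tfrac34)^k\|x\|^2 \]
for every $k$. So $\hat S(\nu)$ is an isometry. By (T), its adjoint is its complex conjugate, which is an isometry too. This proves b).
\end{proof}

\begin{corollary}
\label{cor:dense}
If $S$ is admissible and finite-dimensional, then $tS$ occurs in an asymptotically complete Borchers triple for every $0\leq t<1$.
\end{corollary}
\begin{proof}
Apply Lemma \ref{lem:factor} to $D=1-t^2S^*S$ and $G_0=(1-t^2)^{1/2}1$.
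\end{proof}

\begin{corollary}
\label{cor:threshold}
Let $S$ be a finite corner of the scattering function $\hat S$ of a Borchers triple, and let $x\in\Lil\otimes\Kil$. If $\|S(\nu)x\|=\|x\|$ on a set of positive measure, then $\hat S(\nu)x=S(\nu)x$ for almost all $\nu>0$. If the triple is asymptotically complete, then $\|S(\nu)x\|=\|x\|$ for almost all $\nu>0$.
\end{corollary}
\begin{proof}
The components of $\hat S(\nu)x$ outside $\Lil\otimes\Kil$ lie in $H^\infty$. By (U) they vanish on the given set, so they vanish identically.
\end{proof}

The numerical study \cite[Sec.~IV]{GHV24} finds extremal amplitudes for which one sector saturates unitarity up to some energy, but not beyond it. The authors ask what is being produced, and mention further jets as a possibility that they do not expect. If the saturation is exact on an interval, Corollary \ref{cor:threshold} excludes this possibility. By Theorem \ref{thm:main} such admissible amplitudes do occur, with the missing probability carried by states that are not collision states of waves.

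For $\Lil=\Kil=\C$, the admissible functions are the symmetric $f\in H^\infty$ with $\|f\|_\infty\leq1$. In this case the waves can be chosen to be bosons. For inner $f$ this is due to Tanimoto \cite{Tan12}.

\begin{proposition}
\label{prop:scalar}
Every symmetric $f\in H^\infty$ with $\|f\|_\infty\leq1$ occurs in a Borchers triple in which $\ker P$ and $\ker Q$ are Bose Fock spaces. It occurs in an asymptotically complete triple if and only if $f$ is inner or
\begin{equation}
\label{eq:szego}
\int_0^\infty\frac{\log(1-|f(\nu)|^2)}{1+\nu^2}\,d\nu>-\infty .
\end{equation}
In that case the complete triple can also be chosen with Bose Fock spaces.
\end{proposition}
\begin{proof}
The first claim, and the case of inner $f$, follow from Theorem \ref{thm:sufficient} with $X$ a point. If $f$ occurs in a complete triple, then $1-|f|^2=\sum_\rho|G^\rho|^2$ on $\R_+$ by Theorem \ref{thm:complete}. Either all $G^\rho$ vanish and $f$ is inner, or \eqref{eq:szego} holds.

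Now assume \eqref{eq:szego}. We write $f$ as an average of inner functions. Let $\sigma_0,\sigma_1,\dots$ be independent fair signs on a standard probability space $(X,\mu)$. Define
\[ f_0=f,\qquad f_{n+1}=f_n+\sigma_ng_n, \]
where $g_n$ is the outer function with $|g_n|=\frac12(1-|f_n|)$ and $g_n(i)>0$. We have $1-|f_{n+1}|\geq\frac12(1-|f_n|)$, so by induction $\log(1-|f_n|)\in L^1(\lambda)$ and the definition makes sense. Each $g_n$ has even modulus and is therefore symmetric, and so is each $f_n$.

The increments $\sigma_ng_n$ are orthogonal in $L^2(\mu\otimes\lambda)$, and $|f_n|\leq1$. So $f_n$ converges in this space to some $\varphi$, and $g_n\to0$. The latter means that $|\varphi|=1$ almost everywhere. For real $b,b'\in L^2(X,\mu)$, the function $\int b'b\,\varphi\,d\mu$ is a bounded almost everywhere limit of symmetric $H^\infty$ functions, and so is itself such a function. Multiplication by $\varphi(\cdot,\nu)$ is therefore a unitary admissible function. Its corner for the constant vector $1$ is $\int\varphi\,d\mu=f$. Theorem \ref{thm:sufficient} a) and b) complete the proof.
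\end{proof}

Condition \eqref{eq:szego} says that $f$ is not an extreme point of the unit ball of $H^\infty$ \cite{dLR58}, and the averaging above is related to Marshall's theorem on convex combinations of inner functions \cite{Mar76}. The condition rules out, for instance, a non-zero inelasticity bounded by $e^{-1/s}$ at low energy in a complete theory.

\begin{example}
Theorem \ref{thm:necessary} supplies the hypothesis of the flux tube bound of \cite{EGHPV19}. Let $f=S^{ab}_{ab}$ for real unit vectors $a,b$ in the multiplicity spaces of any Borchers triple. Suppose that
\[ f(s)=e^{i(\gamma_1s+\gamma_3s^3)}+o(s^3)\qquad(s\downarrow0), \]
with $\gamma_1,\gamma_3$ real. By symmetry the expansion also holds for $s\uparrow0$. Let $\tau$ be the cubic Taylor polynomial of the exponential. By Smirnov's theorem $(f-\tau)/z^3\in H^\infty$, and by the Poisson formula this function tends to zero along the imaginary axis as $z\to0$. Thus
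\[ \frac1y\,\frac{1-f(iy)}{1+f(iy)}=\frac{\gamma_1}2-\Big(\frac{\gamma_3}2+\frac{\gamma_1^3}{24}\Big)y^2+o(y^2). \]
The function $(1-f)/(1+f)$ has non-negative real part. By the Herglotz representation, the left-hand side is non-negative and non-increasing in $y>0$. Hence $\gamma_1\geq0$, with equality only for $f=1$, and $\gamma_3\geq-\gamma_1^3/12$. For the flux tube value $\gamma_1=\ell^2/4$ this is $\gamma_3\geq-\ell^6/768$.
\end{example}

\begin{example}
\label{ex:noncontractive}
Let $\Lil=\Kil=\C^n$ with $n\geq2$. Let $F$ be the flip, $\iota=\sum_je_j\otimes e_j$ and $K=|\iota\rangle\langle\iota|$. Put
\[ S=gF+g^\#K,\qquad g(z)=\tfrac12z^{i(\log n)/\pi}. \]
The index exchange in (C) interchanges $F$ and $K$, so (T), (A) and (C) hold. On $\R_+$ we have $|g|=\frac12$ and $|g^\#|=\frac1{2n}$, while $\|K\|=n$. So (U) holds as well, and $S$ occurs in a Borchers triple. However,
\[ S(i)\iota=\frac{n+1}{2\sqrt n}\,\iota , \]
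so $\|S(i)\|>1$. Placing these examples in the diagonal blocks of $(\bigoplus_n\C^n)^{\otimes2}$, we obtain an admissible function for which $S(i)$ is not even a bounded operator. The formulation of (A) in terms of product vectors is therefore necessary.
\end{example}

\appendix

\section{Fields on twisted Fock space}
\label{app:fock}

We prove Proposition \ref{prop:fock}. The use of products of slices is as in \cite[Sec.~3.1]{BT15}. We write $\langle\cdot,\cdot\rangle_0$ for the untwisted inner product.

\begin{proof}[Proof of Proposition \ref{prop:fock}]
Coset decompositions of $\mathfrak S_n$ give
\[ \Pi_n=(1\otimes\Pi_{n-1})R_n=(\Pi_{n-1}\otimes1)\tilde R_n, \]
where
\[ R_n=1+T_1+\dots+T_1\cdots T_{n-1},\qquad\tilde R_n=1+T_{n-1}+\dots+T_{n-1}\cdots T_1 . \]
Hence $l(h)=l_0(h)R_n$ and $r(k)=r_0(k)\tilde R_n$ on $n$-particle vectors, where $l_0(h)$ and $r_0(k)$ contract the first and the last factor.

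Moreover, $\Pi_n^2=\Pi_n\Pi_n^*\leq n^2(1\otimes\Pi_{n-1})^2$, so $\Pi_n\leq n(1\otimes\Pi_{n-1})$. It follows that $l^*(h)$ has norm at most $\sqrt n\|h\|$ on the $(n-1)$-particle space, and likewise for $r^*$. Vectors of finite particle number are thus jointly entire for any two fields. By Nelson's theorem the fields are essentially self-adjoint. By expanding the exponentials, two of them commute strongly if they commute on these vectors.

Let $h\in H_1$ and $k\in H_1'$. The creation operators $l^*(h)$ and $r^*(k)$ commute, and hence so do their adjoints. For $\Psi\in\Hil_1^{\otimes n}$ we have
\[ [l(h),r^*(k)]\Psi=l_0(h)T_1\cdots T_n(\Psi\otimes k)=:C\Psi \]
and
\[ [r(k),l^*(h)]\Psi=r_0(k)T_n\cdots T_1(h\otimes\Psi)=C^*\Psi, \]
where the adjoint is taken for $\langle\cdot,\cdot\rangle_0$. So $[\phi(h),\tilde\phi(k)]=C-C^*$, and we have to show that $C$ is self-adjoint.

Define $T[\xi',\xi]\in B(\Hil_1)$ by $\langle\zeta',T[\xi',\xi]\zeta\rangle=\langle\zeta'\otimes\xi',T(\xi\otimes\zeta)\rangle$. Then
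\[ \langle\xi_1'\otimes\dots\otimes\xi_n',C(\xi_1\otimes\dots\otimes\xi_n)\rangle_0=\langle h,T[\xi_1',\xi_1]\cdots T[\xi_n',\xi_n]k\rangle . \]
Condition \eqref{eq:twist} says that each $T[\xi,\xi]$ preserves $H_1'$. By polarization,
\[ T[\xi_j',\xi_j]=A_j+iB_j,\qquad T[\xi_j,\xi_j']=A_j-iB_j, \]
where $A_j$ and $B_j$ preserve $H_1'$. The product above is therefore $A+iB$ with $A,B$ preserving $H_1'$, and exchanging all $\xi_j$ with $\xi_j'$ turns it into $A-iB$. As $\langle h,Ak\rangle$ and $\langle h,Bk\rangle$ are real, this exchange conjugates the matrix element. So $C=C^*$, and $e^{i\tilde\phi(k)}\in\Mcal'$.

The space $\overline{\Mcal\Omega}$ contains all vectors $\phi(h_1)\cdots\phi(h_n)\Omega$ with $h_j\in H_1$. Such a vector is $h_1\otimes\dots\otimes h_n$ plus terms with fewer particles. Since $H_1+iH_1$ is dense, $\Omega$ is cyclic for $\Mcal$ by induction on $n$. The same argument with $\tilde\phi$ shows that it is cyclic for $\Mcal'$.

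Finally, let $H=\overline{\Mcal_{sa}\Omega}$, and let $E_1$ be the projection onto $\Hil_1$. From $\phi(h)\Omega=h$ and $\tilde\phi(k)\Omega=k$ we get $H_1\subset H$ and $H_1'\subset H'$. The second inclusion gives $E_1H\subset H_1''=H_1$. So $H=H_1\oplus(1-E_1)H$, and the modular objects decompose accordingly.
\end{proof}

\section{Analytic factorization on a half-line}
\label{app:factor}

We use the theorem of Wiener and Masani \cite{WM57} in the following form. If $W:\R\to M_r(\C)$ is bounded, measurable and positive, and $\log\det W\in L^1(\lambda)$, then $W=A^*A$ for a matrix $A$ with entries in $H^\infty$.

\begin{proof}[Proof of Lemma \ref{lem:factor}]
If $G_0=0$, then $D=0$. Otherwise, the minors of $G_0$ lie in $H^\infty$, so its rank has a constant value $r\geq1$ almost everywhere. We keep only $r$ rows that have a non-zero $r\times r$ minor $g$. This does not affect the hypotheses.

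On $\R_+$ we put
\[ R=G_0^*(G_0G_0^*)^{-1},\qquad W=R^*DR . \]
The matrix $RG_0$ is the projection onto $(\ker G_0)^\perp$. Since $\ker G_0\subset\ker D$, we have $D=G_0^*WG_0$. Also $W\geq R^*G_0^*G_0R=1$. Because $D$ and $G_0$ are bounded and $\det(G_0G_0^*)\geq|g|^2$, there is a constant $c$ with $\|W\|\leq c|g|^{-2}$.

Set $W=1$ on the negative half-line. Then $\log\|W\|\in L^1(\lambda)$, so there is an outer function $w\in H^\infty$ with $|w|^2=\|W\|^{-1}$. The function $|w|^2W$ is bounded, and its determinant is at least $\|W\|^{-r}$. Hence $|w|^2W=A^*A$, where $A$ has entries in $H^\infty$.

Let $G=w^{-1}AG_0$. Then $G^*G$ equals $D$ on $\R_+$ and $G_0^*G_0$ on the negative half-line. The boundary values of $G$ are therefore bounded, and its entries lie in $H^\infty$ by Smirnov's theorem.
\end{proof}

\end{document}
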